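\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\weak}{\stackrel{*}{\rightharpoonup}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title{Half-quantization for the Liouville equation with sign-changing curvature in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study sequences of normal solutions to
$$(-\Delta)^{\frac n2}u_k=K_ke^{nu_k}\quad\text{in }\R^n,\qquad n\ge1,$$
with bounded volumes. The curvatures $K_k$ may change sign, and are only required to be uniformly integrable with respect to $e^{nu_k}dx$. We prove that the signed curvature concentrating at a blow-up point is at least half of the total curvature of $S^n$, with equality unless the metrics collapse. The same holds on planar domains and on closed manifolds. This was proven by Da Lio and Martinazzi for $n=1$ and $K_k$ bounded in $L^\infty$, and left open by them in dimension $2$. All the masses allowed by our result occur, and the result fails if the curvatures are merely bounded in $L^1$. For $n=1$ and $0<a\le K_k\le b$ we also determine exactly the set of blow-up masses, which is a union of explicit intervals around the multiples of $2\pi$.
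\end{abstract}

\section{Introduction}

A sequence of conformal metrics with bounded volume and bounded curvature can lose compactness by concentrating at points. This paper is about the amount of curvature absorbed by such a point when positive and negative curvature are allowed to cancel.

The classical setting is a domain $\Omega\subset\R^2$, where the Gaussian curvature $K_k$ of $e^{2u_k}|dx|^2$ is given by
\begin{equation}\label{eq2}
-\Delta u_k=K_ke^{2u_k}\quad\text{in }\Omega .
\end{equation}
Br\'ezis and Merle \cite{BM} proved that if $0\le K_k\le\bar\kappa$ and the areas are bounded, then a subsequence of $(u_k)$ is either locally bounded, or tends to $-\infty$ away from finitely many points, each of which absorbs curvature at least $2\pi$. If moreover the $K_k$ converge in $C^0$, these masses are multiples of $4\pi$, by a theorem of Li and Shafrir \cite{LS}. Quantization results for the $Q$-curvature in higher dimension, such as \cite{DR,Mal,Mar,Ndi}, also require the curvatures to converge uniformly.

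When the curvature is neither of one sign nor convergent, the results we know in dimension $n\ge2$ do not take cancellations into account. X.~Chen \cite{Che} analysed \eqref{eq2} under a bound on the area and on $\int K_k^2e^{2u_k}dx$, using the isoperimetric inequality to show that the \emph{absolute} curvature at a blow-up point is at least $2\pi$. J.~Chen and Y.~Li \cite{ChL} exclude bubbles where the \emph{positive parts} of the curvature measures concentrate less than $2\pi$, and the area identity of Chen, Li and Wu \cite{CLW} is for curvature of one sign. In dimension $1$, continuing their work with Rivi\`ere \cite{DMR}, Da Lio and Martinazzi obtained a result on the \emph{signed} curvature.

\begin{Theorem}[\cite{DM}]\label{thDM}
Let $u_k\in L_{\frac12}(\R)$ solve $(-\Delta)^{\frac12}u_k=K_ke^{u_k}$, with $\|K_k\|_{L^\infty}\le\bar\kappa$ and $\|e^{u_k}\|_{L^1}\le\bar L$. Along a subsequence $K_k\weak K_\infty$ and $K_ke^{u_k}\weak\mu$, and for a finite set $B=\{x_1,\dots,x_N\}$ either
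\begin{enumerate}
\item $u_k\rightharpoonup u_\infty$ in $W^{1,p}_{\loc}(\R\setminus B)$ for $p<\infty$, and $\mu=K_\infty e^{u_\infty}+\pi\sum_j\delta_{x_j}$, or
\item $u_k\to-\infty$ locally uniformly in $\R\setminus B$, and $\mu=\sum_j\alpha_j\delta_{x_j}$ with $\alpha_j\ge\pi$.
\end{enumerate}
If $K_k\ge0$, then $N=0$ in case 1 and $\alpha_j>\pi$ in case 2.
\end{Theorem}

We read the convergence in case 1 in the weak sense, as in \cite{DMR}, because the $K_k$ converge only weakly. The proof in \cite{DM} represents $u_k$ by a holomorphic immersion of the disk and uses Blank's theory of immersed curves, so it is confined to $n=1$. Its authors point out that the corresponding statement is not known in dimension $2$. We will prove it in every dimension, and under a weaker hypothesis.

Let $\gamma_n:=\frac12(n-1)!\,|S^n|$ be half of the total $Q$-curvature of $S^n$, so that $\gamma_1=\pi$, $\gamma_2=2\pi$ and $\gamma_4=8\pi^2$. A function $u_k$ is a \emph{normal solution} to
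\begin{equation}\label{eqn}
(-\Delta)^{\frac n2}u_k=K_ke^{nu_k}\quad\text{in }\R^n
\end{equation}
if $K_ke^{nu_k}\in L^1(\R^n)$ and, for some $c_k\in\R$,
\begin{equation}\label{normal}
u_k(x)=\frac1{\gamma_n}\int_{\R^n}\log\Big(\frac{1+|y|}{|x-y|}\Big)K_k(y)e^{nu_k(y)}dy+c_k .
\end{equation}
The solutions in Theorem \ref{thDM} are automatically normal, see the appendix.

\begin{Theorem}\label{main}
Let $n\ge1$ and let $(u_k)$ be normal solutions to \eqref{eqn} such that
\begin{equation}\label{UI}
\int e^{nu_k}dx\le\bar L,\qquad\lim_{M\to\infty}\sup_k\int_{\{|K_k|>M\}}|K_k|e^{nu_k}dx=0 .
\end{equation}
Then along a subsequence $K_ke^{nu_k}\weak\mu$ as Radon measures, and for a finite, possibly empty, set $B=\{x_1,\dots,x_N\}$ one of the following holds.
\begin{enumerate}
\item $u_k\to u_\infty$ in $L^1_{\loc}$, $e^{nu_k}\to e^{nu_\infty}$ in $L^p_{\loc}$ away from $B$ for every $p<\infty$, and for some function $K_\infty$
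$$\mu=K_\infty e^{nu_\infty}+\sum_{j=1}^N\gamma_n\delta_{x_j}.$$
\item $e^{nu_k}\to0$ in $L^p_{\loc}$ away from $B$ for every $p<\infty$, and
$$\mu=\sum_{j=1}^N\alpha_j\delta_{x_j},\qquad\alpha_j\ge\gamma_n.$$
\end{enumerate}
In case 1, $(-\Delta)^{\frac n2}u_\infty=\mu$ in the sense of \eqref{normal}. If $K_k\ge0$ in a fixed neighbourhood of some $x_j$, then case 2 occurs and $\alpha_j>\gamma_n$. If $(K_k)$ is bounded in $L^\infty$, then in case 1 we have $K_k\weak K_\infty$ and $u_k\rightharpoonup u_\infty$ in $W^{n,p}_{\loc}(\R^n\setminus B)$ for $p<\infty$, while in case 2 we have $u_k\to-\infty$ locally uniformly in $\R^n\setminus B$.
\end{Theorem}

The second condition in \eqref{UI} holds if $\int|K_k|^pe^{nu_k}dx\le C$ for some $p>1$, or just if $\int|K_k|\log(1+|K_k|)e^{nu_k}dx\le C$. Thus Theorem \ref{main} improves on Theorem \ref{thDM} also for $n=1$. In \cite{DMR} the half-quantization was expected to fail for curvatures bounded only in $L^p$. We see that it survives when the norm is taken with respect to arc length. Some condition like normality is needed in higher dimension: $\Delta^2u=e^{4u}$ has solutions in $\R^4$ of arbitrarily small total curvature \cite{CC}, and their dilations concentrate.

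The proof is local. In particular it removes the sign condition from the theorem of Br\'ezis and Merle, with no assumption of normality and no boundary condition.

\begin{Theorem}\label{other}
Under assumption \eqref{UI}, the alternative between cases 1 and 2 of Theorem \ref{main} also holds
\begin{enumerate}
\item[(a)] for weak solutions $u_k\in L^1_{\loc}(\Omega)$ to \eqref{eq2} in a connected open set $\Omega\subset\R^2$;
\item[(b)] for weak solutions to $P_gu_k+Q_g=K_ke^{nu_k}$ on a closed manifold $(X,g)$ of even dimension $n$, provided the kernel of the critical GJMS operator $P_g$ consists of the constants. Here $dx$ is replaced by $dV_g$.
\end{enumerate}
\end{Theorem}

On a closed manifold case 2 forces $\sum_j\alpha_j=\int_XQ_gdV_g$. On the round sphere a collapsing sequence therefore has either one blow-up point of mass $2\gamma_n$ or two of mass $\gamma_n$, as was found for $S^1$ in \cite{DMR}.

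The next result shows that nothing more can be said about the set $B$ and the masses, and that uniform integrability cannot be relaxed to an $L^1$ bound.

\begin{Theorem}\label{sharp}
Let $n\ge1$ and let $x_1,\dots,x_N\in\R^n$ be distinct. For each of the following properties there is a sequence of normal solutions to \eqref{eqn} which has it, and which satisfies $\int(1+|K_k|)e^{nu_k}dx\le C$.
\begin{enumerate}
\item[(a)] $|K_k|\le C$ and case 1 occurs, with $B=\{x_1,\dots,x_N\}$.
\item[(b)] $|K_k|\le C$ and case 2 occurs, with arbitrarily prescribed $\alpha_j\ge\gamma_n$.
\item[(c)] $K_k\le C$, a positive amount of volume concentrates at each $x_j$, and $\mu=\sum_j\alpha_j\delta_{x_j}$ with arbitrarily prescribed $\alpha_j\in\R$.
\end{enumerate}
\end{Theorem}

More can be said if the curvature is pinched between positive constants. For $0<a<b$ set
$$\mathcal S(a,b):=\Big\{2\pi m+2\eta:\ m=1,2,\dots,\ \ -\frac\pi2<\eta\le\frac\pi2,\ \ \frac ab\le1+\frac{\sin\eta}m\le\frac ba\Big\}.$$

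\begin{Theorem}\label{bands}
Let $n=1$. If in Theorem \ref{main} we have $a\le K_k\le b$ in a fixed neighbourhood of $x_j$, then $\alpha_j\in\mathcal S(a,b)$. Conversely, for every $\alpha\in\mathcal S(a,b)$ there is a normal solution to $(-\Delta)^{\frac12}u=Ke^u$ in $\R$ with $a\le K\le b$ and $\int_\R Ke^udx=\alpha$. Its dilations $u(kx)+\log k$ blow up at $0$ with mass $\alpha$.
\end{Theorem}

In particular $\alpha_j\ge2\pi-2\arcsin(1-a/b)$, and there is a gap around $(2m+1)\pi$ precisely when $b/a<1+1/m$. As $b/a\to\infty$ the sets $\mathcal S(a,b)$ exhaust the range $(\pi,\infty)$ of Theorem \ref{thDM}. As $b/a\to1$ they shrink to the multiples of $2\pi$, in analogy with \cite{LS}. In dimension $2$ estimates depending on $a/b$ appear in the sup\,+\,inf inequalities of \cite{Sha,CLin}, but we do not know the exact set of masses for any $n\ge2$.

The main ingredient of Theorems \ref{main} and \ref{other} is an $\varepsilon$-regularity statement for the signed curvature, Proposition \ref{key}. It implies that no negative curvature at all concentrates at a point with $\mu(\{x\})<\gamma_n$, so that the inequality of Br\'ezis and Merle applies there. As observed in \cite{DM}, curvature can be spread over infinitely many scales. We therefore do not look for all the bubbles, but follow a single chain of shrinking balls whose signed curvature stays below $\gamma_n$. At each step either the size of the metric near the boundary of the ball drops by a definite factor, or some negative curvature is left behind, and a single monotone quantity records both effects. That size is measured by a variant of the circular averages used in the analysis of necks, see e.g.\ \cite{LS,Che,CLW}. The argument needs control only on the negative part of $K_k$, see Theorem \ref{local}.

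Section \ref{sec2} contains Proposition \ref{key}, and Section \ref{sec3} the compactness theorems. The examples are built in Section \ref{sec4}. In Section \ref{sec5} we prove Theorem \ref{bands}, using the correspondence between solutions and plane curves introduced in \cite{DMR,DM}.

\section{From signed curvature to absolute curvature}\label{sec2}

In this section $\sigma=\sigma^+-\sigma^-$ is a compactly supported signed measure on $\R^n$ with $|\sigma|(\R^n)\le\Lambda$. It stands for the curvature divided by $\gamma_n$, so that the critical mass is $1$. We fix $\delta\in(0,\frac14]$ and $c\in\R$, and set
$$U^\sigma(x):=\int\log\frac1{|x-y|}\,d\sigma(y),\qquad v:=U^\sigma+c .$$
To an open ball $D=B_r(x)$ we associate the number
$$w(D)=w(x,r):=c+\log r-\int\log\max\{r,|x-y|\}\,d\sigma(y).$$
Directly from the definition we have
\begin{equation}\label{dw}
w(x,r)-w(x,s)=\int_s^r\big(1-\sigma(B_t(x))\big)\frac{dt}t,\qquad|w(x,r)-w(z,r)|\le\Lambda\frac{|x-z|}r .
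\end{equation}

\begin{Definition}
The ball $B_r(x)$ is \emph{isolated} if $|\sigma|\big(B_{2r}(x)\setminus B_{r/4}(x)\big)\le\delta$.
\end{Definition}

\begin{Proposition}[Signed $\varepsilon$-regularity]\label{key}
There is $T=T(n,\Lambda,\delta)$ with the following property. If $D$ is an isolated ball and
$$\sigma^-\le e^{nv}dx\ \text{ on }D,\qquad\sigma(D)\le1-4\delta,\qquad w(D)\le-T,$$
then $\sigma^-(D)\le\delta$.
\end{Proposition}

We need three lemmas. Part (ii) of the first one is the inequality of \cite{BM}, with the same proof.

\begin{Lemma}\label{BMlemma}
\begin{enumerate}
\item[(i)] For every ball, $\int_{B_r(x)\setminus B_{r/2}(x)}e^{nv}dz\ge C(n,\Lambda)^{-1}e^{nw(x,r)}$.
\item[(ii)] If $p\ge1$ and $p\,\sigma^+(B_{2r}(x))\le1-\delta$, then
$$\int_{B_r(x)}e^{npv}dz\le C(n,p,\Lambda,\delta)\,r^{n(1-p)}e^{npw(x,r)}.$$
\end{enumerate}
\end{Lemma}

\begin{proof}
For almost every $z\in B_r(x)$ we have
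$$v(z)=w(z,r)-\log r+\int_{B_{2r}(x)}\log^+\frac r{|z-y|}\,d\sigma(y),$$
and $|w(z,r)-w(x,r)|\le\Lambda$. The mean value of the last integral over the annulus in (i) is at least $-C(n)\Lambda$, so (i) follows from Jensen's inequality. For (ii) set $m:=\sigma^+(B_{2r}(x))$, which we may assume positive. Jensen's inequality gives
$$\exp\Big(np\int_{B_{2r}(x)}\log^+\frac r{|z-y|}\,d\sigma^+(y)\Big)\le\frac1m\int_{B_{2r}(x)}\max\Big\{1,\frac r{|z-y|}\Big\}^{npm}d\sigma^+(y).$$
Since $npm\le n(1-\delta)$, the integral of the right-hand side over $z\in B_r(x)$ is at most $C(n,\delta)r^n$.
\end{proof}

The second lemma selects a scale by the usual pigeonhole argument.

\begin{Lemma}\label{cover}
For $\theta\in(0,1)$ there is $\theta'=\theta'(\Lambda,\delta,\theta)>0$ such that for every $r>0$ one can find $s\in[\theta'r,\theta r]$ and a finite, possibly empty, set of points $z_i$ with
\begin{enumerate}
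\item[(i)] $|z_i-z_j|>4s$ for $i\ne j$;
\item[(ii)] $|\sigma|(B_{s/4}(z_i))>\delta$ for every $i$;
\item[(iii)] $|\sigma|\big(B_{2s}(z)\setminus\bigcup_iB_{s/4}(z_i)\big)\le\delta$ for every $z\in\R^n$.
\end{enumerate}
In particular the balls $B_s(z_i)$ are disjoint and isolated.
\end{Lemma}

\begin{proof}
Let $N(t)$ be the largest number of disjoint Borel sets having diameter at most $t$ and $|\sigma|$-measure greater than $\delta$. This is a non-decreasing function with values in $\{0,\dots,J\}$, where $J:=\lfloor\Lambda/\delta\rfloor$. Set $q:=100^{-J^2-2}$. Then $N(qt)=N(t)$ for some $t\in\{\theta r,q\theta r,\dots,q^J\theta r\}$. Take sets $E_1,\dots,E_{N(t)}$ realizing $N(qt)$, and points $y_j\in E_j$. By the definition of $N(t)$, a Borel set of diameter at most $t$ which misses all the $E_j$ has $|\sigma|$-measure at most $\delta$.

For $s=100^{-\ell}t$, $1\le\ell\le J^2+1$, the intervals $[s/8,4s]$ are disjoint, so one of them contains none of the distances $|y_i-y_j|$. Fix this $s$, and note that $100qt\le s\le t/100$. Let $\{z_i\}$ be a maximal subset of $\{y_j\}$ satisfying (i). Each $y_j$ is at distance at most $4s$, hence less than $s/8$, from some $z_i$, and then $E_j\subset B_{s/4}(z_i)$. This gives (ii) and (iii), with $\theta':=q^{J+1}\theta$.
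\end{proof}

\begin{Lemma}\label{step}
There are $A,C_1>0$, depending only on $n,\Lambda,\delta$, with the following property. Let $D=B_r(x)$ be an isolated ball such that
$$\sigma^-\le e^{nv}dx\ \text{ on }D,\qquad\sigma(D)\le1-3\delta,\qquad\sigma^-(D)>C_1e^{nw(D)}.$$
Then there is an isolated ball $D'\subset D$, of radius at most $r/2$, such that
\begin{gather}
\sigma^+(D')>1-2\delta,\qquad\sigma(D')\le\max\big\{0,\ \sigma(D)+C_1e^{nw(D)}\big\},\label{step1}\\
w(D')+A\sigma^-(D')\le w(D)+A\sigma^-(D)-1.\label{step2}
\end{gather}
\end{Lemma}

\begin{proof}
Define $\theta\in(0,\frac12)$ by $3\delta\log\frac1{2\theta}=2\Lambda+1$. Apply Lemma \ref{cover}, and set $A:=\log\frac1{2\theta'}$ and $D_i:=B_s(z_i)$. Below $C$ depends only on $n,\Lambda,\delta$. By \eqref{dw},
$$w(z,t)\le w(D)+C\quad\text{for }z\in D,\ s/4\le t\le r.$$
Let $I$ be the set of indices for which $D_i$ meets $D$. For $i\in I$ the ball $B_{s/4}(z_i)$ lies in $B_{2r}(x)$ and has $|\sigma|$-measure greater than $\delta$. Since $D$ is isolated, this ball meets $B_{r/4}(x)$. Hence
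\begin{equation}\label{inside}
|z_i-x|<r/2,\qquad D_i\subset B_{r/2}(z_i)\subset D\qquad\text{for }i\in I.
\end{equation}

If $z\in D\setminus\bigcup_{i\in I}D_i$, then $B_{s/2}(z)$ misses every $B_{s/4}(z_i)$, so that $|\sigma|(B_{s/2}(z))\le\delta$. By Lemma \ref{BMlemma}(ii) the integral of $e^{nv}$ over $B_{s/4}(z)$ is at most $Ce^{nw(D)}$, and $C$ such balls cover $D\setminus\bigcup_{i\in I}D_i$.

Set $I':=\{i\in I:\sigma^+(D_i)>1-2\delta\}$. For $i\in I\setminus I'$ we have $\sigma^+(B_{2s}(z_i))\le1-\delta$, since $D_i$ is isolated, and the same lemma bounds the integral of $e^{nv}$ over $D_i$ by $Ce^{nw(D)}$. There are at most $\Lambda/\delta$ indices. Using $\sigma^-\le e^{nv}dx$ we obtain
\begin{equation}\label{lost}
\sigma^-\Big(D\setminus\bigcup_{i\in I'}D_i\Big)\le C_1e^{nw(D)},
\end{equation}
and this estimate defines $C_1$. The hypothesis on $\sigma^-(D)$ now shows that $I'\ne\emptyset$. Moreover \eqref{lost} gives
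$$\sum_{i\in I'}\sigma(D_i)\le\sigma(D)+C_1e^{nw(D)}.$$
Among the balls $D_i$, $i\in I'$, let $D'=B_s(x')$ be one for which $\sigma(D_i)$ is smallest. It satisfies \eqref{step1}.

It remains to prove \eqref{step2}. Set $d:=\sigma^-(D)-\sigma^-(D')\ge0$. For $s\le t\le r/2$ we have $D'\subset B_t(x')\subset D$ by \eqref{inside}, hence
$$\sigma(B_t(x'))\le\sigma(D)+d\le1-3\delta+d.$$
By \eqref{dw} we have $w(x',r/2)\le w(D)+2\Lambda$, and then
$$w(D')\le w(D)+2\Lambda-3\delta\log\frac r{2s}+d\log\frac r{2s}\le w(D)-1+Ad,$$
where we used $\theta'r\le s\le\theta r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Choose $T$ with $C_1e^{n(A\Lambda-T)}\le\delta/2$, and suppose that $\sigma^-(D)>\delta$. We construct isolated balls $D=D^0\supset D^1\supset\cdots$, each with at most half the radius of the previous one, such that
\begin{equation}\label{ind}
\sigma^-(D^\ell)>\delta,\quad\sigma(D^\ell)\le1-3\delta-2^{-\ell}\delta,\quad w(D^\ell)+A\sigma^-(D^\ell)\le A\Lambda-T-\ell .
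\end{equation}
This holds for $\ell=0$. If it holds for some $\ell$, then $C_1e^{nw(D^\ell)}\le2^{-\ell-1}\delta$, so Lemma \ref{step} applies to $D^\ell$ and yields a ball $D^{\ell+1}$. The second and third inequalities in \eqref{ind} for $D^{\ell+1}$ follow from \eqref{step1} and \eqref{step2}. The first follows from
$$\sigma^-(D^{\ell+1})=\sigma^+(D^{\ell+1})-\sigma(D^{\ell+1})>(1-2\delta)-(1-3\delta).$$
On the other hand $\sigma^-$ is finite and absolutely continuous on $D$, so that $\sigma^-(D^\ell)\to0$. This is a contradiction.
\end{proof}

\section{Local compactness and proof of Theorems \ref{main} and \ref{other}}\label{sec3}

Both theorems will follow from a local statement. Its first two parts require only a one-sided condition, which holds for instance when $K_k\ge-\bar\kappa$.

\begin{Theorem}\label{local}
Let $\Omega\subset\R^n$ be a ball, and let
$$u_k=U^{\sigma_k}+h_k\quad\text{in }\Omega,\qquad\sigma_k:=\gamma_n^{-1}K_ke^{nu_k}\chi_\Omega\,dx,$$
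where
\begin{equation}\label{UIminus}
\int_\Omega(1+|K_k|)e^{nu_k}dx\le C,\qquad\lim_{M\to\infty}\sup_k\int_{\{K_k<-M\}}|K_k|e^{nu_k}dx=0.
\end{equation}
Suppose that $\sigma_k\weak\sigma$ and $|\sigma_k|\weak\nu$ in $\R^n$, and that either
\begin{enumerate}
\item $(h_k)$ is bounded in $L^\infty_{\loc}(\Omega)$ and $u_k\to u_\infty$ in $L^1_{\loc}(\Omega)$, or
\item $h_k\to-\infty$ locally uniformly in $\Omega$, in which case we set $e^{nu_\infty}:=0$.
\end{enumerate}
Let $B:=\{x\in\Omega:\sigma(\{x\})\ge1\}$. Then:
\begin{enumerate}
\item[(i)] $\nu(\{x\})=\sigma(\{x\})$ for $x\in\Omega\setminus B$, and $e^{nu_k}\to e^{nu_\infty}$ in $L^1_{\loc}(\Omega\setminus B)$.
\item[(ii)] In case 1, $\sigma(\{x\})=1$ for every $x\in B$.
\item[(iii)] If \eqref{UI} holds, then on $\Omega\setminus B$ the measure $\nu$ is absolutely continuous in case 1 and vanishes in case 2. Moreover the convergence in (i) holds in $L^p_{\loc}(\Omega\setminus B)$ for every $p<\infty$.
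\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\Lambda$ be a bound for $|\sigma_k|(\R^n)$.

(i) We may assume that $x=0$. Set $\beta:=\sigma(\{0\})<1$ and take any $\delta\in(0,\frac14]$ with $\beta\le1-7\delta$. Choose $M>0$ such that $|\sigma_k|(\{K_k<-M\})\le\delta$ for all $k$. Choose $R<\frac12$ with $\bar B_R\subset\Omega$ and $\nu(\bar B_R\setminus\{0\})<\delta$. Let $\tilde\sigma_k$ be the restriction of $\sigma_k$ to $B_R\cap\{K_k\ge-M\}$.

For $z\in B_{R/2}$ the kernel $\log\frac1{|z-y|}$ is positive when $y\in B_R$ and bounded when $y\in\Omega\setminus B_R$. Since in $B_R$ we have only removed negative mass, $u_k\le U^{\tilde\sigma_k}+C$ in $B_{R/2}$ for large $k$. Therefore
$$\tilde\sigma_k^-\le e^{nv_k}dx\quad\text{on }B_{R/2},\qquad v_k:=U^{\tilde\sigma_k}+c,$$
with $c$ independent of $k$. Let $w_k$ be the function associated with $\tilde\sigma_k$ and $c$ in Section \ref{sec2}. Fix $r<R/2$ so small that $c-4\delta\log(R/r)\le-T$, where $T$ is given by Proposition \ref{key}.

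For large $k$ we have $|\sigma_k|(B_R\setminus B_{r/4})\le\delta$, so $B_r$ is isolated for $\tilde\sigma_k$. Let $\chi\in C_c(B_r)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $B_{r/4}$. Then $\int\chi\,d\sigma_k\le\beta+\delta$ for large $k$, and so
$$\tilde\sigma_k(B_t)\le\sigma_k(B_t)+\delta\le\beta+3\delta\le1-4\delta\quad\text{for }r\le t\le R.$$
In particular $w_k(0,R)=c+(1-\tilde\sigma_k(B_R))\log R\le c$, and \eqref{dw} gives $w_k(0,r)\le-T$. Proposition \ref{key} yields $\tilde\sigma_k^-(B_r)\le\delta$, hence $\sigma_k^-(B_r)\le2\delta$. Since $2\sigma_k^-\weak\nu-\sigma$, we get $0\le\nu(\{0\})-\beta\le4\delta$. Letting $\delta\to0$ proves the first claim.

Now let $p>1$ satisfy $p\,\nu(\{0\})<1$, and take a small $r$ with $p\,\nu(\bar B_{2r})<1$. By Lemma \ref{BMlemma}(ii), for large $k$,
\begin{equation}\label{Lp}
\|e^{nu_k}\|_{L^p(B_r)}\le C\exp\Big(n\sup_{B_r}h_k\Big).
\end{equation}
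In case 2 this tends to zero. In case 1 it is bounded, and we conclude by Vitali's theorem.

(ii) By Fatou's lemma $e^{nu_\infty}\in L^1(\Omega)$. Since $U^{\sigma_k}\to U^\sigma$ as distributions, $u_\infty-U^\sigma$ is locally bounded, so that $e^{nU^\sigma}\in L^1_{\loc}(\Omega)$. If $\sigma(\{x\})>1$, then by \eqref{dw} the function $w$ associated with $\sigma$ satisfies $w(x,r)\to+\infty$ as $r\to0$. This contradicts Lemma \ref{BMlemma}(i).

(iii) By \eqref{UI} and (i), for every $\varepsilon>0$ there is $M$ such that $\nu(E)\le M\int_Ee^{nu_\infty}dx+\varepsilon$ for all open sets $E\Subset\Omega\setminus B$. This proves the claim on $\nu$. In particular $\nu$ has no atoms in $\Omega\setminus B$, and \eqref{Lp} is available for every $p<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{UI} the functions $K_ke^{nu_k}$ are bounded in $L^1$. We may therefore assume that $K_ke^{nu_k}\weak\mu$, and the set $B:=\{x:\mu(\{x\})\ge\gamma_n\}$ is finite. For every $R$ the map $y\mapsto\log\frac{1+|y|}{|\cdot-y|}$ is continuous from $\R^n$ into $L^1(B_R)$ and tends to $0$ at infinity. Hence
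$$u_k-c_k\to\frac1{\gamma_n}\int\log\frac{1+|y|}{|\cdot-y|}\,d\mu(y)\quad\text{in }L^1_{\loc}(\R^n).$$
Jensen's inequality and the volume bound give $c_k\le C$. Along a subsequence either $c_k$ converges or $c_k\to-\infty$.

Given a ball $\Omega$, write $u_k=U^{\sigma_k}+h_k$ as in Theorem \ref{local}. By \eqref{normal}, $h_k-c_k$ and all its derivatives are locally bounded in $\Omega$, uniformly in $k$. Applying Theorem \ref{local} on a sequence of balls exhausting $\R^n$, we obtain case 1 if $c_k$ converges and case 2 if $c_k\to-\infty$.

Suppose that $(K_k)$ is bounded in $L^\infty$. Then $K_ke^{nu_k}$ is bounded in $L^p_{\loc}(\R^n\setminus B)$, and by the Calder\'on--Zygmund inequality $u_k-c_k$ is bounded in $W^{n,p}_{\loc}(\R^n\setminus B)$, for $1<p<\infty$. This gives the stated convergence of $u_k$. In case 1 the strong convergence of $e^{nu_k}$ identifies $K_\infty$ with the weak-$*$ limit of $K_k$.

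Finally let $K_k\ge0$ near $x_j=0$. It suffices to exclude that $\mu(\{0\})=\gamma_n$, so assume this equality. Take $\Omega=B_2$ and $v_k:=U^{\sigma_k}+c_k$, with associated function $w_k$. Then $|u_k-v_k|\le C$ in $B_1$. Given $\eta\in(0,\frac14)$, choose $R<\frac12$ such that, for large $k$, $K_k\ge0$ in $B_{2R}$ and $\sigma_k(B_{2R})\le1+\eta$. Since $\sigma_k$ is absolutely continuous, there are $s_k\to0$ and $y_k\in\bar B_R$ with
$$\sigma_k(B_{2s_k}(y_k))=\max_{|y|\le R}\sigma_k(B_{2s_k}(y))=\tfrac12,$$
and $y_k\to0$ because $\eta<\frac12$. Cover $B_{2s_k}(y_k)$ by $C(n)$ balls of radius $s_k$ with centres in it, and apply Lemma \ref{BMlemma}(ii) to each of them. Together with \eqref{UI} this gives
$$\frac12\le\frac14+C\int_{B_{2s_k}(y_k)}e^{nu_k}dx\le\frac14+Ce^{nw_k(y_k,s_k)},$$
with $C$ independent of $k$ and $\eta$. By \eqref{dw} it follows that $w_k(y_k,2^\ell s_k)\ge-C-\eta\ell\log2$ as long as $2^\ell s_k\le R$. We sum Lemma \ref{BMlemma}(i) over these radii and let $k\to\infty$, obtaining $\sum_{\ell\ge0}2^{-n\eta\ell}\le C\bar L$. This is false for small $\eta$.
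\end{proof}

\begin{proof}[Proof of Theorem \ref{other}]
(a) On a disk $D\Subset\Omega$ write $u_k=U^{\sigma_k}+h_k$ as in Theorem \ref{local}. A subsequence of $U^{\sigma_k}$ converges in $L^1(D)$. The functions $h_k$ are harmonic, and $h_k^+$ is bounded in $L^1(D)$ by the area bound, so they are locally bounded from above. By Harnack's inequality a subsequence of $h_k$ either converges or tends to $-\infty$, locally uniformly in $D$. Cover $\Omega$ by countably many such disks and take a diagonal subsequence. The same case occurs on overlapping disks, hence on all of them, and we apply Theorem \ref{local} on each.

(b) The Green function $G$ of $P_g$ is smooth off the diagonal, and $G(x,y)+\gamma_n^{-1}\log d_g(x,y)$ is bounded, see \cite[Section 2]{Ndi}. If $\bar u_k$ denotes the mean value of $u_k$, then
$$u_k-\bar u_k=\int_XG(\cdot,y)\big(K_ke^{nu_k}-Q_g\big)dV_g(y)$$
converges in $L^1(X)$ along a subsequence, and $\bar u_k\le C$ by Jensen's inequality. In a coordinate ball we replace $K_k$ by $K_k\sqrt{\det g}$ and find $u_k=U^{\sigma_k}+h_k$, with $h_k-\bar u_k$ locally bounded uniformly in $k$. Theorem \ref{local} applies, in case 1 if $\bar u_k$ converges and in case 2 if $\bar u_k\to-\infty$.
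\end{proof}

\section{Radial necks and proof of Theorem \ref{sharp}}\label{sec4}

\begin{Lemma}\label{radial}
Let $W\in C^{1,1}([0,\infty))$ satisfy $|W''|\le L$, $\int_0^\infty|W''|dt\le L$, and $W'(t)=-1$ for large $t$. Set
$$f_W(y):=-\frac{W''(-\log|y|)}{|S^{n-1}|\,|y|^n}\quad\text{for }0<|y|<1,\qquad f_W:=0\quad\text{elsewhere},$$
where $|S^0|=2$. Then $\|f_W\|_{L^1}\le L$, the integral of $f_W$ over $B_{e^{-t}}$ is $1+W'(t)$, and
$$U^{f_W}(x)=\begin{cases}W(t)-W(0)+t+O(1)&\text{if }|x|=e^{-t}\le1,\\-(1+W'(0))\log|x|+O(1)&\text{if }|x|\ge1,\end{cases}$$
with $|O(1)|\le C(n)L$.
\end{Lemma}

\begin{proof}
The first two claims follow by integrating in polar coordinates. By \eqref{dw}, the two expressions above, without the error term, are equal to $-\int\log\max\{|x|,|y|\}f_W(y)dy$. The difference between $\log|x-y|$ and $\log\max\{|x|,|y|\}$ is at most $\log2$ in absolute value, unless $|x-y|<\frac12\max\{|x|,|y|\}$. On this last set $|x|/2<|y|<2|x|$, so that $|f_W|\le CL|x|^{-n}$, and its contribution is at most $CL$.
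\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Consider points $x_0,\dots,x_N$ and $r>0$ such that the balls $B_{2r}(x_j)$ are disjoint. Given profiles $W_j$ as in Lemma \ref{radial} and $c\in\R$, set $\beta_j:=1+W_j'(0)$ and
$$f:=\sum_{j=0}^Nr^{-n}f_{W_j}\Big(\frac{\cdot-x_j}r\Big),\qquad u:=U^f+c,\qquad K:=\gamma_nfe^{-nu}.$$
Then $u$ is a normal solution with curvature $K$. Outside the balls $B_r(x_j)$ we have
\begin{equation}\label{out}
K=0,\qquad u=c-\sum_j\beta_j\log|x-x_j|+O(1).
\end{equation}
For $|x-x_j|=re^{-t}\le r$ we have
\begin{equation}\label{in}
u=W_j(t)-\log|x-x_j|+\tau_j-W_j(0)+O(1),
\end{equation}
where $\tau_j:=c+(1-\beta_j)\log r-\sum_{i\ne j}\beta_i\log|x_i-x_j|$. Thus, as long as $\tau_j-W_j(0)$ is bounded, the volume of $B_r(x_j)$ is comparable to $\int e^{nW_j}dt$, and in this ball $K$ is comparable to $-W_j''e^{-nW_j}$.

For $\beta\in\R$ and $\tau\le0$ we define a profile $W=W_{\beta,\tau}$ by $W(0)=\tau$, $W'(0)=\beta-1$, and the following consecutive stages:
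\begin{enumerate}
\item[(0)] only if $\beta<1$: $W''=1$ until $W'=0$;
\item[(1)] $W''=e^{nW}$ until $W=0$;
\item[(2)] $W''=-1$ until $W'=-1$;
\item[(3)] $W''=0$ from then on.
\end{enumerate}
In stage (1) the quantity $(W')^2-\frac2ne^{nW}$ is constant. Hence $0\le W'\le C$ there, and the integral of $e^{nW}=W''$ over this stage is at most $C$. Stage (2) lasts for a time between $1$ and $C$, during which $|W|\le C$. Consequently
\begin{equation}\label{profile}
|W''|\le C,\quad\int_0^\infty|W''|dt\le C,\quad\frac1C\le\int_0^\infty e^{nW}dt\le C,\quad-W''\le Ce^{nW},
\end{equation}
and $|W''|\le Ce^{nW}$ if $\beta\ge1$. Here $C$ depends on $n$ and $\beta$, but not on $\tau$.

We prove (b) and (c) together. Set $\beta_j:=\alpha_j/\gamma_n$ for $j\ge1$, and fix $\beta_0\ge1$ with $\sum_{j=0}^N\beta_j>1$. Take $r=1/k$, an auxiliary point $x_0$ with $|x_0|=k$, and $W_j:=W_{\beta_j,\tau_j}$. By \eqref{out} we can choose $c=c_k$ so negative that all $\tau_j\le0$ and the volume outside the balls is at most $1/k$. Then $K_ke^{nu_k}\weak\sum_{j=1}^N\alpha_j\delta_{x_j}$, and the other claims follow from \eqref{in} and \eqref{profile}.

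For (a) we keep $x_0$ and $r$ fixed and take $c=0$. At $x_1,\dots,x_N$ we use the profile
$$W^k(t):=-\frac2n\log\Big(k\sin\frac{1+t}k\Big),\qquad0\le t\le k\pi-2,$$
continued by stages (2) and (3). On this interval $(W^k)''=\frac2ne^{nW^k}$, and at both endpoints $W^k$ and $(W^k)'$ are bounded independently of $k$. So \eqref{profile} and $|W''|\le Ce^{nW}$ hold uniformly in $k$. At $x_0$ we use $W_{\beta_0,0}$, with $\beta_0$ fixed so large that $\int f\,dx\ge2$ for all $k$. By \eqref{out} and \eqref{in} the curvatures and the volumes are bounded. Since $(u_k)$ is bounded in $L^1_{\loc}$, we are in case 1. Finally $W^k\to-\frac2n\log(1+t)$ in $C^2_{\loc}([0,\infty))$. Hence $\mu$ has no atoms outside $\{x_1,\dots,x_N\}$, while for $j\ge1$
$$\mu(B_{re^{-t}}(x_j))=\gamma_n\Big(1-\frac2{n(1+t)}\Big)\to\gamma_n\quad\text{as }t\to\infty .$$
Thus $B=\{x_1,\dots,x_N\}$.
\end{proof}

\section{Closed curves with pinched curvature and proof of Theorem \ref{bands}}\label{sec5}

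Let $\HH$ be the upper half-plane. For a finite signed measure $\sigma$ on $\R$ without atoms set
$$F^\sigma(z):=\int_\R\log\frac{1+|y|}{z-y}\,d\sigma(y),\qquad z\in\HH,\quad0<\arg(z-y)<\pi .$$
This function is holomorphic. Its imaginary part is bounded and extends continuously to $\R$, with values $-\pi\sigma((x,\infty))$. If $u$ is a normal solution and $\sigma=\pi^{-1}Ke^udx$, then a primitive of $e^{F^\sigma+c}$ is the half-plane version of the immersion used in \cite{DMR,DM}: it maps $\R$ to a curve of curvature $K$. The restriction on the masses comes from the classical condition $\int K^{-1}e^{i\varphi}d\varphi=0$ for a locally convex curve with tangent angle $\varphi$ to close up.

\subsection{The masses belong to $\mathcal S(a,b)$}

Let $x_j=0$. By Theorem \ref{main} and its proof we are in case 2, $c_k\to-\infty$, and $\alpha:=\alpha_j>\pi$. Choose $r$ such that $[-2r,2r]\cap B=\{0\}$ and $a\le K_k\le b$ on $[-2r,2r]$. Set $\sigma_k:=\pi^{-1}K_ke^{u_k}dx$ on $\R$, and $F_k:=F^{\sigma_k}+c_k$.

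For each $k$ we have $e^{u_k}\in L^2_{\loc}(\R)$, by Lemma \ref{BMlemma}(ii) applied to small intervals. Hence $F_k$ is continuous on the closed upper half-disk of radius $r$, and on $[-r,r]$
$$F_k=u_k+i\varphi_k,\qquad\varphi_k'=K_ke^{u_k}>0.$$
Near $\pm r$ the functions $K_ke^{u_k}$ are bounded in $L^2$ uniformly in $k$, so that $\operatorname{Re}F_k\le c_k+C$ on the half-circle. Cauchy's theorem for $e^{F_k}$ then gives
$$\int_{-r}^r\frac1{K_k}e^{i\varphi_k}\varphi_k'\,dx=\int_{-r}^re^{F_k}dx\to0.$$
After adding a constant to $\varphi_k$, which does not affect this limit, we have $\varphi_k(\pm r)\to\pm\alpha/2$. We take real parts and use that $\big|\frac1{K_k}-\frac{a+b}{2ab}\big|\le\frac{b-a}{2ab}$. In the limit we obtain
$$(a+b)\Big|\sin\frac\alpha2\Big|\le(b-a)\int_0^{\alpha/2}|\cos t|\,dt.$$
Write $\alpha=2\pi m+2\eta$ with $m\ge1$ and $-\frac\pi2<\eta\le\frac\pi2$. The inequality becomes $(a+b)|\sin\eta|\le(b-a)(2m+\sin\eta)$, which is equivalent to $\frac ab\le1+\frac{\sin\eta}m\le\frac ba$. Thus $\alpha\in\mathcal S(a,b)$.

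\subsection{Every value in $\mathcal S(a,b)$ is attained}

We first construct the support function of a suitable curve.

\begin{Lemma}\label{support}
For $\alpha\in\mathcal S(a,b)$ there is a piecewise smooth $p\in C^1([0,\alpha])$, positive in $(0,\alpha)$, such that $\rho:=p''+p$ takes values in $[\frac1b,\frac1a]$. Near $0$ and near $\alpha$ it is a multiple of $1-\cos t$ and of $1-\cos(\alpha-t)$ respectively.
\end{Lemma}

\begin{proof}
Write $\alpha=2\pi m+2\eta$ and translate the interval to $I:=[-\eta,2\pi m+\eta]$. Since $p$ can be multiplied by a constant, it is enough to obtain $\rho>0$ with $\sup\rho/\inf\rho\le b/a$.

If $\eta=0$ we take $p=1-\cos t+\varepsilon\chi$ with $\varepsilon>0$ small, where $\chi\ge0$ is smooth, compactly supported in the interior of $I$, and positive at the interior multiples of $2\pi$.

Let $\eta\ne0$. For $\ell=0,\dots,2m$ and $t\in I_\ell:=I\cap[\pi\ell-\frac\pi2,\pi\ell+\frac\pi2]$ set
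$$p(t):=\rho_\ell-\cos\eta\cos t+\Big(1-\frac\ell m\Big)\sin\eta\sin t,$$
where $\rho_\ell:=1$ for even $\ell$ and $\rho_\ell:=1+\frac{\sin\eta}m$ for odd $\ell$. At the common endpoints $\cos t=0$, and the values of $p$ and $p'$ match. We have $p''+p=\rho_\ell$ in $I_\ell$, so the condition on $\rho$ follows from $\alpha\in\mathcal S(a,b)$.

It remains to check positivity. On $I_0$ and $I_{2m}$ we have $p=1-\cos(t+\eta)$ and $p=1-\cos(t-\eta)$, which vanish only at the endpoints of $I$. For the other even $\ell$ we have $p>0$ on $I_\ell$, since $\cos^2\eta+(1-\ell/m)^2\sin^2\eta<1$. For odd $\ell$ the term $-\cos\eta\cos t$ is non-negative on $I_\ell$ and vanishes at its endpoints, where $\sin t=\pm1$. So the minimum of $p$ on $I_\ell$ is attained at an endpoint, where we already know that $p>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bands} (completed)]
Let $p$ and $\rho$ be as in Lemma \ref{support}, with $\rho$ defined at its jumps by right continuity. Set
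$$\Gamma(t):=(p'(t)-ip(t))e^{it},\qquad0\le t\le\alpha .$$
Then $\Gamma'=\rho e^{it}$, and $\Gamma$ vanishes exactly at the two endpoints. On $(0,\alpha)$ it has the continuous argument $\vartheta:=t+\arg(p'-ip)$, with $\arg(p'-ip)\in(-\pi,0)$, and
$$\vartheta'=\frac{\rho p}{p^2+(p')^2}>0,\qquad\vartheta(0^+)=0,\qquad\vartheta(\alpha^-)=\alpha-\pi .$$
We open the corner by setting $\beta:=(\alpha-\pi)/\pi$ and $Z:=|\Gamma|^{1/\beta}e^{i\vartheta/\beta}$. Since $\vartheta/\beta$ increases from $0$ to $\pi$, $Z$ is a positively oriented Jordan curve through $0$, bounding a domain $\Omega\subset\HH$. Its tangent angle is $t+(\frac1\beta-1)\vartheta(t)$, which is continuous and tends to $0$ and to $2\pi$ at the two endpoints. Thus $\partial\Omega$ is a regular $C^1$ curve, also at the origin.

Let $g:\HH\to\Omega$ be a conformal map with $g(\infty)=0$. By Theorem \ref{lindelof} we have $g(x)=Z(t(x))$ for an increasing homeomorphism $t:\R\to(0,\alpha)$. Moreover $\arg g'$ is bounded and continuous up to $\R$, where it equals the tangent angle. The map $\Phi:=g^\beta$, defined with $\arg g\in(0,\pi)$, is continuous up to $\R$, with $\Phi(x)=\Gamma(t(x))$. The harmonic function
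$$\arg\Phi'=(\beta-1)\arg g+\arg g'$$
is bounded and has boundary values $t(x)$.

Let $\sigma:=\pi^{-1}dt(x)$, a positive measure of mass $\alpha/\pi$ without atoms. The bounded harmonic functions $\arg\Phi'$ and $\operatorname{Im}F^\sigma+\alpha$ have the same boundary values, so they coincide. Hence $\log\Phi'=F^\sigma+c+i\alpha$ for some $c\in\R$. Define
$$u(x):=\int_\R\log\frac{1+|y|}{|x-y|}\,d\sigma(y)+c.$$
Since $\sigma$ has no atoms, Lemma \ref{BMlemma}(ii), applied to its restrictions to bounded intervals, gives $e^u\in L^1_{\loc}(\R)$. Since $\sigma\ge0$, $|\Phi'(x+i\varepsilon)|$ increases to $e^{u(x)}$ as $\varepsilon\downarrow0$. By dominated convergence, for $x'<x''$,
$$\int_{x'}^{x''}e^{u(x)}e^{it(x)}dx=\Gamma(t(x''))-\Gamma(t(x'))=\pi\int_{x'}^{x''}\rho(t(x))e^{it(x)}d\sigma(x).$$
It follows that $\pi\sigma=Ke^udx$, with $K(x):=1/\rho(t(x))\in[a,b]$. So $u$ is a normal solution of total curvature $\alpha$, and $\int_\R e^udx\le\alpha/a$. The dilations $u(kx)+\log k$ are normal solutions with curvatures $K(kx)$. They satisfy \eqref{UI}, and their curvature measures converge to $\alpha\delta_0$.
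\end{proof}

\appendix
\section{Appendix}

\subsection{Normality in dimension $1$}

The space $L_{\frac12}(\R)$ consists of the functions $u$ with $\int_\R\frac{|u|}{1+x^2}dx<\infty$. For such $u$ the distribution $(-\Delta)^{\frac12}u$ is defined by duality with the Fourier multiplier $|\xi|$ acting on Schwartz functions.

Suppose that $(-\Delta)^{\frac12}u=f\in L^1(\R)$, and set $v:=\frac1\pi\int\log\frac{1+|y|}{|\cdot-y|}f(y)dy$. The functions $\frac1\pi\log\frac{1+|y|}{|\cdot-y|}$ are bounded in $L_{\frac12}(\R)$ uniformly in $y$, and their half-Laplacian is $\delta_y$. By Fubini's theorem $v\in L_{\frac12}(\R)$ and $(-\Delta)^{\frac12}(u-v)=0$. The Fourier transform of $u-v$ is then supported at the origin, so $u-v$ is a polynomial. As it belongs to $L_{\frac12}(\R)$, it is constant. This is \eqref{normal}.

\subsection{Boundary behaviour of conformal maps}

The following statement combines theorems of Carath\'eodory and Lindel\"of, see \cite[Theorems 2.6 and 3.2]{Pom}. We have moved it from the disk to $\HH$ by the Cayley transform, whose derivative has bounded argument.

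\begin{Theorem}\label{lindelof}
Let $g$ map $\HH$ conformally onto the interior $\Omega$ of a regular $C^1$ Jordan curve. Then $g$ extends to a homeomorphism from $\overline\HH\cup\{\infty\}$ onto $\overline\Omega$. The function $\arg g'$ is bounded and extends continuously to $\R$, and $\arg g'(x)$ is, modulo $2\pi$, the angle of the positively oriented tangent to $\partial\Omega$ at $g(x)$.
\end{Theorem}

\begin{thebibliography}{99}

\bibitem{BM} H. Br\'ezis, F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations 16 (1991), 1223--1253.

\bibitem{CC} S.-Y. A. Chang, W. Chen, \emph{A note on a class of higher order conformally covariant equations}, Discrete Contin. Dynam. Systems 7 (2001), 275--281.

\bibitem{CLin} C.-C. Chen, C.-S. Lin, \emph{A sharp sup+inf inequality for a nonlinear elliptic equation in $\R^2$}, Comm. Anal. Geom. 6 (1998), 1--19.

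\bibitem{ChL} J. Chen, Y. Li, \emph{Uniform convergence of metrics on Alexandrov surfaces with bounded integral curvature}, arXiv:2208.05620.

\bibitem{CLW} J. Chen, Y. Li, Y. Wu, \emph{Prescribing negative curvature with cusps and conical singularities on compact surface}, arXiv:2408.12195.

\bibitem{Che} X. Chen, \emph{Weak limits of Riemannian metrics in surfaces with integral curvature bound}, Calc. Var. Partial Differential Equations 6 (1998), 189--226.

\bibitem{DM} F. Da Lio, L. Martinazzi, \emph{The nonlocal Liouville-type equation in $\R$ and conformal immersions of the disk with boundary singularities}, arXiv:1607.03525.

\bibitem{DMR} F. Da Lio, L. Martinazzi, T. Rivi\`ere, \emph{Blow-up analysis of a nonlocal Liouville-type equation}, Anal. PDE 8 (2015), 1757--1805; arXiv:1503.08701.

\bibitem{DR} O. Druet, F. Robert, \emph{Bubbling phenomena for fourth-order four-dimensional PDEs with exponential growth}, Proc. Amer. Math. Soc. 134 (2006), 897--908.

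\bibitem{LS} Y. Y. Li, I. Shafrir, \emph{Blow-up analysis for solutions of $-\Delta u=Ve^u$ in dimension two}, Indiana Univ. Math. J. 43 (1994), 1255--1270.

\bibitem{Mal} A. Malchiodi, \emph{Compactness of solutions to some geometric fourth-order equations}, J. Reine Angew. Math. 594 (2006), 137--174.

\bibitem{Mar} L. Martinazzi, \emph{Concentration-compactness phenomena in the higher order Liouville's equation}, J. Funct. Anal. 256 (2009), 3743--3771.

\bibitem{Ndi} C. B. Ndiaye, \emph{Constant $Q$-curvature metrics in arbitrary dimension}, J. Funct. Anal. 251 (2007), 1--58.

\bibitem{Pom} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, Berlin, 1992.

\bibitem{Sha} I. Shafrir, \emph{A sup+inf inequality for the equation $-\Delta u=Ve^u$}, C. R. Acad. Sci. Paris S\'er. I Math. 315 (1992), 159--164.

\end{thebibliography}
\end{document}
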